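# Short proofs, and a correction, of the Elder–Piggott characterisations of length-reducing rewriting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder and Piggott characterised the groups presented by inverse-closed finite convergent length-reducing rewriting systems by a bound on non-degenerate geodesic triangles. From this they deduced a finite criterion for such a group to be plain. We derive both results from one elementary lemma. The plainness criterion is proved in full, with a smaller radius. The triangle theorem needs a correction: its stated constant $k$ is right for $k\le3$ and wrong for every $k\ge4$, while $\max\{k,2k-2\}$ always works.

## 1. Background and results

Let $G$ be a group with a finite inverse-closed generating set $\Sigma$ not containing $1$. Let $\Gamma$ be its Cayley graph, with metric $d$, and put $|g|=d(1,g)$. The group $G$ acts isometrically on $\Gamma$ by left multiplication, freely on vertices.

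The graph is *geodetic* if any two vertices $x,y$ are joined by a unique geodesic, written $[x,y]$. A geodesic triangle is *non-degenerate* if its corners are distinct and its sides form an embedded cycle.

A *system* means an inverse-closed finite convergent length-reducing rewriting system $(\Sigma,T)$. We write $l_T$ and $r_T$ for the greatest lengths of a left-hand and a right-hand side of a rule.

A group is *plain* if it is a free product of finitely many finite groups and copies of $\mathbb Z$. For non-trivial elements $a,b$ of finite order, write $a\sim b$ if $ab$ has finite order.

### Previous work

The two main theorems of Elder and Piggott [EP] are as follows. Statements and numbering refer to the arXiv version.

* **Theorem A** asserts that $G$ is presented by a system $(\Sigma,T)$ with $r_T\le k$ if and only if $\Gamma$ is geodetic and all non-degenerate triangles have sides of length at most $k$.
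* **Theorem B** is Theorem 2 below with $R=11\,l_T$.

Their proof of Theorem A uses an extremal triangle. Their proof of Theorem B uses Bass–Serre theory together with:

* Theorem A;
* the Madlener–Otto theorem on centralisers;
* the finiteness of torsion subgroups of hyperbolic groups;
* a bound on conjugators, obtained by solving a word equation and pumping;
* a counting argument and an induction on the lengths of elements of finite subgroups.

I know of no other proof of either theorem. The later paper [EGPST] shows that every geodetic $\Gamma$ comes from some system, but it refers back to the argument of [EP] for bounded triangles (Remark 5.6 there). The paper [DEPQW] quotes the finite-subgroup estimates of [EP].

### What is proved here

**Theorem 1.**

(a) *If $G$ is presented by a system $(\Sigma,T)$ with $r_T\le k$, where $k\ge1$, then $\Gamma$ is geodetic and all non-degenerate triangles have sides of length at most $\max\{k,2k-2\}$.*

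(b) *If $\Gamma$ is geodetic and all non-degenerate triangles have sides of length at most $k$, then $G$ is presented by a system $(\Sigma,T)$ with $r_T\le k$.*

*In particular, $G$ is presented by a system over $\Sigma$ if and only if $\Gamma$ is geodetic and its non-degenerate triangles are uniformly bounded.*

**Theorem 2.** *Let $G$ be presented by a system $(\Sigma,T)$, let $k=\max\{1,r_T\}$, and let $R\ge 6k-3$ (for example, $R=11\,l_T$). The following are equivalent.*

1. *$G$ is plain.*
2. *Every non-trivial element of finite order lies in a unique maximal finite subgroup.*
3. *The relation $\sim$ is transitive on the non-trivial elements of finite order.*
4. *The relation $\sim$ is transitive on the non-trivial elements of finite order and length at most $R$.*

The constant in Theorem 1(a) differs from that of Theorem A, and some change is unavoidable.

**Proposition 3.** *Theorem A as stated is true for $k\le3$. For every $k\ge4$ it is false, even for free groups.*

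Sections 2–4 prove Theorems 1 and 2. Section 5 proves Proposition 3 and is not needed for the two theorems.

The proof of Theorem 2 uses none of the five ingredients listed above. They are replaced by one observation: an element preserving two small sets that are far apart must fix a vertex between them, and so is trivial. The only quoted results are that $G$ is virtually free and standard facts on groups acting on trees. The proof in [EP] also relies on virtual freeness and Bass–Serre theory.

## 2. The detour lemma

Suppose that $G$ is presented by a system with $r_T\le k$, where $k\ge1$. Every word for an element reduces to the same irreducible word, which is therefore the unique shortest word for that element. So $\Gamma$ is geodetic, and the geodesic words are exactly the irreducible ones.

**Lemma 4.** *If a vertex $m$ lies on $[x,y]$ but not on $[x,z]$, then some vertex $p\in[y,z]$ has $d(m,p)\le k-1$. Consequently*
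$$d(m,y)+d(m,z)\le d(y,z)+2k-2. \tag{$*$}$$

*Proof.* Walking along $[y,z]$, we find consecutive vertices $p,p'$ with $m\in[x,p]$ and $m\notin[x,p']$. Let the word $w$ label $[x,p]$, and let the letter $a$ label the edge from $p$ to $p'$. The path from $x$ labelled $wa$ contains $m$, so it is not geodesic. Thus $d(x,p')\le d(x,p)$.

If $d(x,p')<d(x,p)$, then $[x,p]$ is $[x,p']$ followed by one edge, and so $m=p$.

Otherwise $d(x,p')=|w|$. Since $wa$ is reducible and $w$ is not, $wa=u\ell$ for some rule $(\ell,r)$. The word $ur$ labels a path from $x$ to $p'$ of length at most $|w|$. So it labels $[x,p']$, and $|ur|=|w|$. Both $[x,p]$ and $[x,p']$ begin with $u$, so $m$ lies strictly beyond that segment. Hence $d(m,p)<|w|-|u|=|r|\le k$.

Finally, $(*)$ follows from the triangle inequality through $p$. ∎

The one-edge step in this proof is the "broomlike" property of [EP0].

## 3. Proof of Theorem 1

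**(a)** Let $x,y,z$ be the corners of a non-degenerate triangle with $d(x,y)>k$. Let $m$ be the neighbour of $x$ on $[x,y]$. Then $m\notin[x,z]$, so Lemma 4 gives $p\in[y,z]$ with $d(m,p)\le k-1<d(m,y)$. Thus $p\ne y$, and so $p\notin[x,y]$.

The route $x\to m\to p\to y$ is not geodesic, since it contains $p$. The route $x\to m\to p\to z$ is not geodesic, since it contains $m$. Hence
$$d(x,y)\le d(m,p)+d(p,y),\qquad d(x,z)\le d(m,p)+d(p,z). \tag{1}$$
Adding these gives the first inequality below, and exchanging $x$ and $y$ gives the second:
$$d(x,y)+d(x,z)\le d(y,z)+2k-2,$$
$$d(x,y)+d(y,z)\le d(x,z)+2k-2.$$
Adding again gives $d(x,y)\le 2k-2$.

**(b)** We use essentially the same rules as [EP]. Let $T_0$ consist of the pairs $(\ell,r)$ where $\ell$ is a non-geodesic word all of whose proper factors are geodesic, and $r$ is the geodesic word for the same element. Every word reduces under $T_0$ to the unique geodesic word for its element. So $T_0$ is length-reducing, convergent and inverse-closed, and it presents $G$.

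Take a rule $(\ell,r)$. Let $\ell$ label a path $P$ from $x$ to $z$, with penultimate vertex $y$. If $x=z$, then $|\ell|=2$ and $r$ is empty.

Otherwise $P$ is embedded. No interior vertex $v$ of $P$ lies on $[x,z]$, since that would give $[x,z]=[x,v]\cup[v,z]=P$. So $x,y,z$ span a non-degenerate triangle. As $z\notin[x,y]$, we have $d(x,z)\ge d(x,y)$, whence $|r|=|\ell|-1$. We have shown:

> (†) Every rule of $T_0$ with $r$ non-empty has $|\ell|=|r|+1$ and gives a non-degenerate triangle with sides $|r|,\,1,\,|r|$.

Hence $r_{T_0}\le k$ and $T_0$ is finite. ∎

## 4. Proof of Theorem 2

Put $D=2k-1$. Call a set of vertices *small* if it is non-empty and has diameter at most $D$. The next lemma is the classical circumcentre argument (compare [BH, III.Γ.3]).

**Lemma 5.** *Every finite subgroup $H\le G$ preserves a small set.*

*Proof.* Let $\rho$ be the minimum of the function $v\mapsto\max_{h\in H}d(v,h)$, and let $X$ be the set of vertices attaining it. Then $H$ preserves $X$.

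Let $x\neq y$ lie in $X$, and let $m$ be the neighbour of $x$ on $[x,y]$. Choose $z\in H$ with $d(m,z)\ge\rho$. Since $d(x,z)\le\rho$, we have $m\notin[x,z]$. Since $d(y,z)\le\rho$, inequality $(*)$ gives $d(m,y)\le2k-2$. So $d(x,y)\le D$. ∎

**Lemma 6.** *If $g\ne1$ preserves two small sets $X$ and $Y$, then $d(X,Y)<2D$.*

*Proof.* Let $x\in X$ and $y\in Y$ be a closest pair, and suppose $d(x,y)\ge2D$. Choose $m\in[x,y]$ at distance at least $D$ from both ends. Because the pair is closest,
$$d(m,gx)\ge d(m,x)\ge D,\qquad d(m,gy)\ge d(m,y)\ge D. \tag{2}$$
Thus $d(m,y)+d(m,gy)\ge2D>d(y,gy)+2k-2$, and $(*)$ forces $m\in[x,gy]$. The same argument at the other end gives $m\in[gx,gy]$.

Since $d(gx,gy)=d(x,y)$, the inequalities (2) now force $d(gx,m)=d(x,m)$. So $m$ and $gm$ both lie on $[gx,gy]$, at the same distance from $gx$. Hence $gm=m$ and $g=1$, a contradiction. ∎

**Corollary 7.**

(i) *A non-trivial finite subgroup $A\le G$ has finite normaliser.*

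(ii) *If finite subgroups $A,B\le G$ intersect non-trivially, then there is $m\in G$ with $|m^{-1}hm|\le 6k-3$ for all $h\in A\cup B$.*

*Proof.* Let $A$ preserve the small set $X$.

(i) If $t$ normalises $A$, then $A$ also preserves $tX$, so $d(X,tX)<2D$. Only finitely many $t$ satisfy this.

(ii) Let $B$ preserve the small set $Y$. By Lemma 6, some vertex $m$ is within $D$ of both $X$ and $Y$. Then $|m^{-1}hm|=d(m,hm)\le3D$ for all $h\in A\cup B$. ∎

We now use three published facts. Actions on trees are without edge inversions.

* **(F1)** A group presented by a finite convergent length-reducing rewriting system is virtually free [D]. Being finitely generated, it is therefore the fundamental group of a finite graph of finite groups [KPS].
* **(F2)** Such a fundamental group acts on its Bass–Serre tree, with the given graph as quotient and with stabilisers conjugate to the vertex and edge groups. A group is plain exactly when it has such a decomposition with trivial edge groups [S, §I.5].
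* **(F3)** A finite group acting on a tree fixes a vertex. If $a$, $b$ and $ab$ each fix a vertex, then $a$ and $b$ fix a common vertex [S, §§I.4.3, I.6.5].

**Condition 1 implies 2, 3 and 4.** Let $G$ act on a tree with finite vertex stabilisers and trivial edge stabilisers. Each non-trivial element $a$ of finite order fixes exactly one vertex $v(a)$. Every finite subgroup containing $a$ fixes a vertex, which must be $v(a)$. So the stabiliser of $v(a)$ is the unique maximal finite subgroup containing $a$. By (F3), $a\sim b$ if and only if $v(a)=v(b)$, so $\sim$ is transitive.

**If 1 fails, so do 2, 3 and 4.** Choose a decomposition as in (F1) with the fewest edges. As $G$ is not plain, some edge $uv$ of the tree has non-trivial stabiliser $C=A\cap B$, where $A$ and $B$ are the stabilisers of $u$ and $v$.

We claim that $C$ is a proper subgroup of both $A$ and $B$. Suppose that $C=A$, say. If $u$ and $v$ were in different orbits, we could contract this edge of the graph of groups, since $A*_AB=B$. So $v=tu$ for some $t\in G$, and $A\le B=tAt^{-1}$. Thus $t$ normalises $A$. By Corollary 7(i), $t$ has finite order, so it fixes a vertex. That vertex is equidistant from the adjacent vertices $u$ and $tu$, which is impossible in a tree. This proves the claim.

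Choose $a\in A\setminus C$, $b\in B\setminus C$ and $c\in C\setminus\{1\}$. The fixed subtrees of $a$ and $b$ lie on opposite sides of the edge $uv$. By (F3), $ab$ has infinite order. Hence
$$a\sim c,\qquad c\sim b,\qquad a\not\sim b.$$
By Corollary 7(ii), some conjugate of this triple consists of elements of length at most $6k-3$. So conditions 3 and 4 fail.

Finally, finite subgroups have bounded order by (F3), so $A$ and $B$ lie in maximal finite subgroups. These both contain $c$, and they differ because $ab$ has infinite order. So condition 2 fails. ∎

## 5. The constant in Theorem A

We now prove Proposition 3. One direction of Theorem A is Theorem 1(b), so only the bound on triangles is at issue.

### 5.1. A counterexample for every $k\ge4$

Geodetic subdivisions of $K_4$ are classical [SW, P], and subdivision was used to build geodetic Cayley graphs in [AEPT]. We verify what we need directly.

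**A finite graph.** Form $\Delta$ from the complete graph on $\{1,2,3,4\}$ as follows. Replace the edges $12,13,23$ by arcs of length $3$, and the edges $14,24,34$ by arcs of length $k-1$. The embedded cycles of $\Delta$ are four odd cycles, of length $9$ or $2k+1$, and three even cycles, of length $2k+4$.

**$\Delta$ is geodetic.** Otherwise a shortest pair of distinct geodesics with common ends $u,v$ forms an even embedded cycle, so $d(u,v)=k+2$. Vertices on equal or adjacent arcs lie on a common odd cycle, and so are at distance at most $k$. By symmetry we may therefore assume that $u$ is interior to the arc $12$ and $v$ is interior to the arc $34$.

Let $L_{ij}$ be the length of the route $u\to i\to j\to v$. Then
$$L_{13}+L_{24}=L_{14}+L_{23}=2k+4,$$
so all four lengths equal $k+2$. But $L_{13}+L_{14}$ has the same parity as the length of the cycle $134$, which is odd. This is a contradiction.

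**A large triangle.** Choose three vertices:

* $x$, the neighbour of $1$ on the arc $12$;
* $y$, the vertex at distance $2$ from $4$ on the arc $34$;
* $z$, the neighbour of $2$ on the arc $24$.

Each arc is a geodesic, so distances are found by comparing the four routes through the ends of the arcs. For $x$ and $y$ these routes have lengths $k+1,\ k+2,\ k+2,\ k+3$. The three geodesics are:

| side | route | length |
|---|---|---|
| $[x,y]$ | $x\to1\to3\to y$ | $k+1$ |
| $[y,z]$ | $y\to4\to z$ | $k$ |
| $[z,x]$ | $z\to2\to x$ | $3$ |

Together they form the embedded cycle $1342$, so the triangle is non-degenerate.

**A Cayley graph.** Let $F$ be the free group on the vertex set $V$ of $\Delta$. Put
$$\Sigma=\{u^{-1}v : u,v\text{ adjacent in }\Delta\},\qquad G=\langle\Sigma\rangle\le F.$$
The edges of $\Gamma$ are the pairs $\{cu,cv\}$ with $c\in GV^{-1}$ and $u,v$ adjacent in $\Delta$. So $\Gamma$ is a union of copies $c\Delta$ of $\Delta$.

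The vertices of $c\Delta$ are the leaves of a star with centre $c$ in the Cayley tree of $F$. These stars are edge-disjoint, since centres have exponent sum $-1$ and leaves have exponent sum $0$. Every embedded cycle of $\Gamma$ therefore lies in a single copy. Otherwise, replacing each maximal passage through a copy by two edges of its star would give a closed path without backtracking in a tree.

Thus the blocks of $\Gamma$ are copies of $\Delta$. It follows that $\Gamma$ is geodetic and contains a non-degenerate triangle with a side of length $k+1$.

On the other hand, every odd embedded cycle of $\Gamma$ has length at most $2k+1$. By (†), $(\Sigma,T_0)$ is a system presenting $G$ with $r_{T_0}\le k$. This contradicts Theorem A.

*Remark.* The proof in [EP] moves a corner one step along a side and asserts that the new triangle $(\epsilon,\beta',\gamma)$ is non-degenerate. However, $\epsilon$ and $\beta'$ can overlap. In our example, move $y$ one step towards $4$, to a vertex $y'$. Then $[x,y']$ and $[y',z]$ share the edge joining $y'$ to $4$.

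### 5.2. The cases $k\le3$

For $k=1,2$ the bound is Theorem 1(a). For $k=0$ and $k=3$ we use this property of geodetic graphs:

> (U) If $v\neq w$, exactly one neighbour of $v$ is closer to $w$ than $v$ is.

**The case $k=0$.** Suppose $\Gamma$ has an embedded cycle, and let $p$ be a vertex of it farthest from $1$. By (U), $p$ has a neighbour $p'$ at the same distance from $1$. The second case in the proof of Lemma 4, with $x=1$ and $m=p$, gives a rule with $|r|>0$. So if $r_T=0$, then $\Gamma$ is a tree.

**The case $k=3$.** By Theorem 1(a), it suffices to exclude a side $[x,y]=(x,x_1,x_2,x_3,y)$ of length $4$. Call $z$ an *apex* if $x,y,z$ span a non-degenerate triangle.

*Claim. Let $z$ be an apex, with neighbours $p$ on $[y,z]$ and $q$ on $[x,z]$. Then $z$ is at distance $3$ from each of $x,x_1,x_3,y$, and $d(x_1,p)=d(x_3,q)=2$. In particular, $[z,x_1]$ and $[z,x_3]$ begin with different edges.*

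To prove this, run the proof of Theorem 1(a), with $m=x_1$ and with $p,p'$ the consecutive vertices from the proof of Lemma 4. Since $d(x,y)=2k-2$, all the inequalities added there are equalities. In particular, from (1),
$$d(x_1,p)=d(p,y)=2,\qquad d(x,z)=2+d(p,z)=3+d(p',z).$$
Also $d(x,p')\le d(x,p)=3$, so $p'\in[x,z]$. Non-degeneracy forces $p'=z$. So $p$ is the neighbour of $z$ on $[y,z]$, and $d(x,z)=d(y,z)=3$. Finally $d(x_1,z)=3$, since $x_1\notin[x,z]$. The rest of the claim follows by symmetry.

Suppose an apex $z$ exists. We have $d(z,x_2)\ne4$ by (U), and $d(z,x_2)\ne2$ by the last sentence of the claim. So $d(z,x_2)=3$. Let $s$ be the neighbour of $z$ on $[z,x_2]$.

If $s=p$, there are two paths of length $3$ from $x_3$ to $p$, one through $x_2$ and one through $y$. Then $d(x_3,p)\le2$, so both $p$ and $q$ are closer to $x_3$ than $z$ is, contradicting (U). Hence $s\ne p$, and symmetrically $s\ne q$. By (U), $d(s,x_1)\ge3$ and $d(s,x_3)\ge3$. Since $d(s,x_2)=2$,
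$$[s,x_1]\text{ and }[s,x_3]\text{ both begin with }[s,x_2]. \tag{3}$$

There are two paths of length $4$ from $x$ to $s$, one beginning with $[x,x_2]$ and one with $[x,z]$. So $d(x,s)\le3$, and therefore $x_1\notin[x,s]$. Likewise $x_3\notin[y,s]$. It follows that the first vertex of $[x,s]$ lying on $[y,s]$ is an apex. By the claim it is at distance $3$ from $x$, so it is $s$ itself. But then (3) contradicts the claim. ∎

I do not know the optimal bound in Theorem 1(a) for $k\ge4$. By the results above, it lies between $k+1$ and $2k-2$.
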